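\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmE}{Theorem E}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[The quintic NLS on rectangular three-tori]
{A short proof of global well-posedness for the defocusing quintic NLS
on rectangular three-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu--Pausader and Strunk that the
defocusing energy-critical Schr\"odinger equation is globally well-posed in
$H^1$ on every rectangular three-dimensional torus. The proof rests on one
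weighted $L^2_tL^\infty_x$ estimate for free waves, which follows from Weyl
differencing. It uses no decoupling, multilinear estimates, stability theory,
profile decomposition or induction on energy. As in the earlier proofs, the
spacetime bound on $\R^3$ is taken as known.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha_1,\alpha_2,\alpha_3>0$ and let
$\T=\prod_{l=1}^3\R/2\pi\alpha_l\Z$. We consider
\begin{equation}\label{nls}
 i\partial_tu+\Delta u=F(u):=|u|^4u,\qquad u(0)=\phi\in H^1(\T),
\end{equation}
always in Duhamel form. The mass and the energy are
\[
 M(u)=\frac12\int|u|^2,\qquad
 E(u)=\frac12\int|\nabla u|^2+\frac16\int|u|^6 .
\]
Let $X^1(I)\subset C(I;H^1)$ be the Herr--Tataru--Tzvetkov space, whose
definition is recalled in Section~\ref{s:end}.

\begin{theorem}\label{main}
For every $\phi\in H^1(\T)$, problem \eqref{nls} has a unique global solution
$u\in X^1(\R)$. Its mass and energy are conserved. For every $T<\infty$, the
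map $\phi\mapsto u$ is continuous from $H^1(\T)$ to $X^1([-T,T])$, and in fact
Lipschitz on bounded sets. Moreover $\|u\|_{X^1(\R)}\le C(\|\phi\|_{H^1})$.
\end{theorem}

After a linear change of the space variables, this contains
\cite[Theorem~1.1]{S15}. The only deep result we use is the Euclidean theorem
of Colliander, Keel, Staffilani, Takaoka and Tao, which is an input to the
earlier proofs as well. We state it together with the standard local
uniqueness and conservation of energy on $\R^3$. Here
$\dot H^1(\R^3)=\{f\in L^6:\nabla f\in L^2\}$.

\begin{thmE}[{\cite[Theorem~1.1]{CKSTT}; see also \cite{KV12}}]
There is a nondecreasing function $C_*:[0,\infty)\to[0,\infty)$ with the
following property. If $I$ is an interval and
$v\in C(I;\dot H^1(\R^3))\cap L^{10}(I\times\R^3)$ solves
$i\partial_tv+\Delta v=F(v)$, then $E(v(t))$ is constant and
$\|v\|_{L^{10}(I\times\R^3)}\le C_*(E(v))$.
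\end{thmE}

\subsection*{Previous proofs}
The critical local theory on the square torus is due to Herr, Tataru and
Tzvetkov \cite{HTT}, who used a trilinear Strichartz estimate in $U^p$ and
$V^p$ spaces. Strunk \cite{S14} extended it to all rectangular tori. Killip
and Vi\c san \cite{KV16} simplified it by using a bilinear estimate, based on
the decoupling theorem of Bourgain and Demeter \cite{BD}.

Large-data global well-posedness was proved by Ionescu and Pausader \cite{IP}
on the square torus and by Strunk \cite{S15} in general. Their argument adds to
the local theory a stability theorem, approximation by Euclidean solutions, an
extinction lemma, a profile decomposition, estimates for the interactions of
profiles, and induction on energy. Chen and Wang \cite{CW} recently treated
the focusing problem on the square torus with the same tools but without the
induction. Kwak \cite{Kwak} found a different proof, valid in all dimensions
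$d\ge3$, in which weak limits replace stability theory and profile
decomposition. It uses Strichartz estimates derived from decoupling and
function spaces built on the atomic ones.

\subsection*{What is new}
The contribution of this paper is the proof. For a function $w\ge0$ of time, let
\[
 [w]=\sup_{\lambda>0}\lambda\,|\{w>\lambda\}|^{1/2}
\]
be its weak $L^2$ quasinorm. We prove from scratch that
\begin{equation}\label{key}
 \int_0^1w(t)\,\|e^{it\Delta}f\|_{L^\infty(\T)}^2\,dt\ls[w]\,\|f\|_{H^1}^2,
\end{equation}
and we use this estimate three times.
\begin{enumerate}
\item It gives an $L^4_tL^\infty_x$ bound for $H^1$ data. The nonlinearity
then lies in $L^1_tH^1_x$ by H\"older's inequality, and the critical local
theory is immediate (Lemma~\ref{local}).
\item With $w=\|u(t)\|_\infty^2$, it shows that a solution whose
$L^4_tL^\infty_x$ norm is not small must concentrate (Lemma~\ref{bubble}).
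\item With $w$ a power of the size of the Schr\"odinger kernel, it shows that
the nonlinearity in the distant past contributes little to a concentration
(Lemma~\ref{past}).
\end{enumerate}
Theorem~E and Bessel's inequality then bound the number of concentrations. The
factors of the nonlinearity are never decomposed in frequency. Atomic spaces
appear only in the last section, and only because Theorem~\ref{main} is stated
in terms of them.

Several ideas are borrowed. Finding one concentration in each of many time
intervals goes back to Bourgain \cite{B99}. Shrinking time intervals and
orthogonal frames are used as in \cite{IP}. Taking weak limits of the nonlinear
solutions and tracing them back to the free evolution is the strategy of Kwak
\cite{Kwak} and Herr--Kwak \cite{HK}; Lemma~\ref{past} is a quantitative
counterpart of Kwak's weak scattering property. Estimate \eqref{key} is a
Lorentz-space bound in $L^{4,2}_tL^\infty_x$. For critical $L^\infty_x$
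estimates on Euclidean space, see \cite[Lemma~3.1]{CKSTT} and \cite{GLNY}. One
could also deduce \eqref{key} from \cite{KV16} by Bernstein's inequality and
real interpolation, but I am not aware of an earlier use of it for \eqref{nls}.

\subsection*{Notation}
Implicit constants may depend on the $\alpha_l$. The letters $N,L$ denote
numbers in $\{1,2,4,\dots\}$. We write
$f=\sum_{\xi\in\Gamma}\hat f(\xi)e^{ix\cdot\xi}$, where
$\Gamma=\prod_l\alpha_l^{-1}\Z$, and $m(D)$ is the Fourier multiplier with
symbol $m$. If $m\in C_c^\infty(\R^3)$, then $m(D/N)$ is bounded on
$L^\infty(\T)$ uniformly in $N$. Fix an even $\chi\in C_c^\infty((-2,2))$ with
$0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\nu>0$, let $P_{\le\nu}$ be the
multiplier with symbol $\prod_l\chi(\alpha_l\xi_l/\nu)$, on $\T$ or on $\R^3$.
Finally,
\[
 \|u\|_{S(I)}=\|u\|_{L^4(I;L^\infty)},\qquad
 \|u\|_{W(I)}=\|u\|_{L^\infty(I;H^1)}+\|u\|_{S(I)},
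\]
and $W(I)$ is the Banach space of those $u\in C(I;H^1)$ for which the last norm
is finite.

\section{The linear estimate}

Let $K_N(t)$ be the convolution kernel of $e^{it\Delta}P_{\le N}$ on $\T$, and put
\[
 w_N(t)=N^{-1}\|K_N(t)\|_\infty^{2/3}.
\]
The next lemma is a form of Weyl's inequality; compare \cite[Lemma~3.18]{B93}.
We prove it by the classical method of differencing and counting lattice points.

\begin{lemma}\label{kernel}
For all $N$, all $R\ge0$, $\tau>0$ and $t\ne0$,
\begin{gather}
 \bigl[\,w_N\mathbf 1_{\{RN^{-2}\le|\cdot|\le\tau\}}\bigr]^2
   \ls\tau+\frac1{1+R},\label{weak}\\
 w_N(t)\ls N|t|+\frac1{N|t|}.\label{point}
\end{gather}
\end{lemma}

\begin{proof}
Let $k(\theta,x)=\sum_{n\in\Z}\chi(n/N)e^{i(nx-\pi\theta n^2)}$ and
$\theta_l=1/(\pi\alpha_l^2)$, so that
$K_N(t,x)=|\T|^{-1}\prod_lk(\theta_lt,x_l/\alpha_l)$. Expanding the square and
summing by parts twice in $n$, we get
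\[
 |k(\theta,x)|^2
 \le\sum_{|q|\le4N}\Bigl|\sum_n\chi\Bigl(\frac{n+q}N\Bigr)
      \chi\Bigl(\frac nN\Bigr)e^{-2\pi inq\theta}\Bigr|
 \ls N\sum_{|q|\le4N}\bigl(1+N\dist(q\theta,\Z)\bigr)^{-2}.
\]
The last sum is at most the sum of $(1+|y_2|)^{-2}$ over the points
$(y_1,y_2)$ with $|y_1|\le4$ of the lattice
\[
 \bigl\{\bigl(q/N,\ N(q\theta-p)\bigr):q,p\in\Z\bigr\}\subset\R^2 .
\]
Let $\mu(\theta)$ be the length of its shortest nonzero vector. The lattice has
covolume $1$, so a nondegenerate lattice triangle has area at least $1/2$. The
lattice points in a square of side $1/2$ are therefore collinear, and there are
at most $1+1/\mu(\theta)$ of them. Summing over squares gives
$|k(\theta,x)|^2\ls N(1+1/\mu(\theta))$. Hence
\[
 w_N(t)\ls1+\max_l\,1/\mu(\theta_lt).
\]

Suppose that $w_N(t)>\lambda\ge\lambda_0$, where $\lambda_0$ is a large
constant. Then $\mu(\theta_lt)\le C/\lambda\le1/2$ for some $l$. A nonzero
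lattice vector this short has $q\neq0$. So there are integers $q,p$ with
\[
 1\le q\le\frac{CN}\lambda,\qquad
 |q\theta_lt-p|\le\frac C{N\lambda}\le\frac12 .
\]

If $p\ne0$, then $1\le|p|\le2q\theta_l|t|$, and in particular
$\lambda\ls N|t|$. For $|t|\le\tau$ and given $q$, there are at most
$4q\theta_l\tau$ such $p$. Each confines $t$ to an interval of length
$O(1/(qN\lambda))$. Summing over $q$ and $l$, we see that these $t$ form a set
of measure $O(\tau\lambda^{-2})$.

If $p=0$, then $|t|\ls1/(N\lambda)$. When $|t|\ge RN^{-2}$, this and
$\lambda\le CN$ give $(1+R)\lambda\ls N$. So these $t$ form a set of measure
$O(\lambda^{-2}/(1+R))$.

For $\lambda<\lambda_0$ the trivial bound $2\tau\ls\tau\lambda^{-2}$ suffices.
This proves \eqref{weak}. The two cases with $\lambda=w_N(t)/2$ give
\eqref{point}, which is trivial when $w_N(t)<2\lambda_0$.
\end{proof}

\begin{prop}\label{linear}
Let $I\ni t_0$ be an interval with $|I|\le1$, and let
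\[
 u(t)=e^{i(t-t_0)\Delta}f-i\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds,\qquad
 \rho=\|f\|_{H^1}+\|G\|_{L^1(I;H^1)} .
\]
Then, for all $N$, all measurable $\Omega\subset I$ and all measurable $w\ge0$ on $I$,
\begin{align}
 \|(1-P_{\le N})u\|_{L^2(\Omega;L^\infty)}&\ls N^{-1/4}|\Omega|^{1/8}\rho,
   \label{high}\\
 \int_Iw(t)\|u(t)\|_\infty^2\,dt&\ls[w]\,\rho^2,\label{weighted}\\
 \|u\|_{W(I)}&\ls\rho.\label{strich}
\end{align}
\end{prop}

\begin{proof}
By Minkowski's inequality we may assume $u(t)=e^{it\Delta}f$. By \eqref{weak}
with $R=0$ and $\tau=1$, for every $t\in I$,
\[
 \int_\Omega\|K_N(t-s)\|_\infty\,ds
 \ls N^{3/2}\int_0^\infty\lambda^{1/2}\min(|\Omega|,\lambda^{-2})\,d\lambda
 \ls N^{3/2}|\Omega|^{1/4}.
\]
By Schur's test, the operator with kernel $K_N(t-s,x-y)$ maps $L^2(\Omega;L^1)$
to $L^2(\Omega;L^\infty)$ with norm $O(N^{3/2}|\Omega|^{1/4})$. This operator
is $TT^*$ for $T=e^{it\Delta}P_{\le N}^{1/2}$. So
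$T:L^2\to L^2(\Omega;L^\infty)$ has norm $O(N^{3/4}|\Omega|^{1/8})$.

Write $f=\sum_Nf_N$, where $f_N$ contains the frequencies with
$N/2<\max_l|\alpha_l\xi_l|\le N$, and $f_1$ also contains the zero frequency.
Then $Tf_N=e^{it\Delta}f_N$. The bound for $T$ and Bernstein's inequality give,
respectively, the two bounds in
\begin{equation}\label{dyadic}
 \|e^{it\Delta}f_N\|_{L^2(\Omega;L^\infty)}
 \ls\min\bigl(N^{-1/4}|\Omega|^{1/8},\,N^{1/2}|\Omega|^{1/2}\bigr)\|f_N\|_{H^1}.
\end{equation}
Summing the first bound over the high frequencies gives \eqref{high}.

For \eqref{weighted}, normalize $[w]=1$. Let $\Omega_1=\{t\in I:w\le1\}$, and
let $\Omega_L=\{t\in I:L/2<w\le L\}$ for $L\ge2$. Then $|\Omega_L|\le4L^{-2}$.
By \eqref{dyadic} and Young's inequality for sequences,
\[
 \int_Iw\|u\|_\infty^2\le\sum_LL\|u\|_{L^2(\Omega_L;L^\infty)}^2
 \ls\sum_L\Bigl(\sum_N\min\Bigl\{\Bigl(\frac LN\Bigr)^{1/4},
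       \Bigl(\frac NL\Bigr)^{1/2}\Bigr\}\|f_N\|_{H^1}\Bigr)^2
 \ls\|f\|_{H^1}^2 .
\]

Finally, take $w=\min(\|u\|_\infty^2,n)$. Then
$\|w\|_{L^2}^2\ls[w]\rho^2\le\|w\|_{L^2}\rho^2$. Letting $n\to\infty$ gives
$\|u\|_{S(I)}\ls\rho$, and \eqref{strich} follows.
\end{proof}

\section{Three consequences}

Until Section~\ref{s:end}, a \emph{solution} on a compact interval $I$ means a
function $u\in W(I)$ that satisfies Duhamel's formula. H\"older's inequality
and the embedding $H^1\subset L^6$ give
\begin{gather}
 \|F(f)\|_{H^1}\ls\|f\|_\infty^4\|f\|_{H^1},\label{F1}\\
 \|\nabla F(f)\|_{6/5}\ls\|f\|_\infty^2\|f\|_6^2\|\nabla f\|_2
   \ls\|f\|_\infty^2\|f\|_{H^1}^3.\label{F2}
\end{gather}
Let $u$ be a solution with $\|u\|_{L^\infty H^1}\le A$. By \eqref{F1},
Proposition~\ref{linear} applies to $u$ with $\rho\ls A(1+\|u\|_{S(I)}^4)$ if
$|I|\le1$. Since $L^{6/5}\subset H^{-1}$, we also have $u\in C^1(I;H^{-1})$ and
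\begin{equation}\label{dt}
 \|\partial_tu\|_{L^\infty H^{-1}}\ls_A1 .
\end{equation}

\begin{lemma}[Local theory]\label{local}
\leavevmode
\begin{enumerate}
\item[(a)] For each $\phi\in H^1$ there is a solution with $u(0)=\phi$ on a
neighborhood of $0$.
\item[(b)] If $u,v$ are solutions on $I\ni0$ and
$|I|+\|u\|_{W(I)}+\|v\|_{W(I)}\le A$, then
\[
 \|F(u)-F(v)\|_{L^1(I;H^1)}\ls_A\|u(0)-v(0)\|_{H^1}.
\]
In particular, solutions are unique.
\item[(c)] Solutions conserve mass and energy.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u,v$ have $L^\infty H^1$ norms at most $A$ and $S$ norms at most $2\delta$,
then the product rule and H\"older's inequality give
\begin{equation}\label{diff}
 \|F(u)-F(v)\|_{L^1H^1}\ls(\delta^4+A\delta^3)\|u-v\|_W .
\end{equation}

(a) Let $A=\|\phi\|_{H^1}+1$, and let $\delta=\delta(A)$ be small. By
\eqref{strich}, $\|e^{it\Delta}\phi\|_{S(I)}\le\delta$ on a short interval $I$
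around $0$. By \eqref{strich}, \eqref{F1} and \eqref{diff}, the Duhamel map is
a contraction of the closed ball of radius $\delta$ about $e^{it\Delta}\phi$ in
$W(I)$.

(b) Let $\delta=\delta(A)$ be small. Split $I$ into $O_A(1)$ intervals of
length at most $1$ on which $u$ and $v$ have $S$ norm at most $\delta$. On each
such interval $I'$, \eqref{strich} and \eqref{diff} give
$\|u-v\|_{W(I')}\ls\|u(t)-v(t)\|_{H^1}$ for any $t\in I'$. Iterate, and use
\eqref{diff} once more.

(c) We have $\frac d{dt}M(u)=\re\langle i\Delta u-iF(u),u\rangle=0$. Put
$u_N=P_{\le N}u$. Since $-\Delta u_N=i\partial_tu_N-P_{\le N}F(u)$,
\[
 \frac d{dt}E(u_N)=\re\langle-\Delta u_N+F(u_N),\partial_tu_N\rangle
 =\re\langle F(u_N)-P_{\le N}F(u),\partial_tu_N\rangle .
\]
For almost every $t$, we have $u_N(t)\to u(t)$ in $H^1$ and
$\|u_N(t)\|_\infty\ls\|u(t)\|_\infty<\infty$, so $F(u_N(t))\to F(u(t))$ in
$H^1$. By \eqref{F1} and dominated convergence, $F(u_N)-P_{\le N}F(u)\to0$ in
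$L^1H^1$. Integrate in time, use \eqref{dt}, and let $N\to\infty$.
\end{proof}

\begin{lemma}[Concentration]\label{bubble}
For every $A$ there is $c=c(A)>0$ with the following property. Let $u$ be a
solution on $I$ with $|I|\le1$, $\|u\|_{L^\infty H^1}\le A$ and
$\|u\|_{S(I)}=1$. Then there are $N$, $x_0\in\T$ and an interval
$[t_0,t_0+cN^{-2}]\subset I$ on which
\[
 |P_{\le N}u(t,x_0)|\ge cN^{1/2}.
\]
\end{lemma}

\begin{proof}
With $w(t)=\|u(t)\|_\infty^2$, estimate \eqref{weighted} gives $1\ls A^2[w]$.
So for some $\lambda>0$ the set $\Omega=\{t\in I:w>\lambda\}$ satisfies
$\lambda|\Omega|^{1/2}\gs_A1$. Hence
\[
 \|u\|_{L^2(\Omega;L^\infty)}\ge(\lambda|\Omega|)^{1/2}\gs_A|\Omega|^{1/4}.
\]
Let $N$ be the least dyadic number with $N\ge C_1|\Omega|^{-1/2}$. By
\eqref{high}, the same norm of $(1-P_{\le N})u$ is
$O(AC_1^{-1/4}|\Omega|^{1/4})$. If $C_1=C_1(A)\ge1$ is large, it follows that
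$\|P_{\le N}u\|_{L^2(\Omega;L^\infty)}\gs_A|\Omega|^{1/4}$. So there is
$(t_1,x_0)\in\Omega\times\T$ with
\[
 |P_{\le N}u(t_1,x_0)|\gs_A|\Omega|^{-1/4}\gs_AN^{1/2}.
\]
By \eqref{dt} and Bernstein's inequality, $|\partial_tP_{\le N}u|\ls_AN^{5/2}$.
Also $|I|\ge|\Omega|\ge N^{-2}$. For small $c$, we may therefore take any
subinterval of $I$ of length $cN^{-2}$ that contains $t_1$.
\end{proof}

\begin{lemma}[The distant past]\label{past}
Let $u$ be a solution on $[0,\tau]$ with $\tau\le1$,
$\|u\|_{L^\infty H^1}\le A$ and $\|u\|_{S([0,\tau])}^4\le J$. Let
$m\in C_c^\infty(\R^3\setminus\{0\})$. For any $N$, any $R\ge1$ and any
$t\in[0,\tau]$, put $t'=\max(0,t-RN^{-2})$. Then
\[
 N^{-1/2}\bigl\|m(D/N)\bigl(e^{it\Delta}u(0)-e^{i(t-t')\Delta}u(t')\bigr)
 \bigr\|_\infty\ls_{m,A,J}(\tau+R^{-1})^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $t'>0$. Choose $L$ so that the symbol of $P_{\le L}$ equals $1$ on
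the support of $m$. With $m_l(\xi)=-i\xi_l|\xi|^{-2}m(\xi)\in C_c^\infty$, we have
\[
 m(D/N)=N^{-1}\sum_lm_l(D/N)P_{\le LN}\,\partial_l .
\]
Also $\|K_N\|_6\le\|K_N\|_2^{1/3}\|K_N\|_\infty^{2/3}\ls N^{3/2}w_N$, because
$\|K_N\|_2\ls N^{3/2}$. Therefore
\[
 N^{-1/2}\|m(D/N)e^{is\Delta}g\|_\infty
 \ls_mN^{-3/2}\|K_{LN}(s)\|_6\|\nabla g\|_{6/5}
 \ls_mw_{LN}(s)\|\nabla g\|_{6/5}.
\]
By Duhamel's formula, the difference in the statement is
$i\int_0^{t'}e^{i(t-s)\Delta}F(u(s))\,ds$. By \eqref{F2}, the quantity to be
estimated is thus
\[
 \ls_mA^3\int_0^{t'}w_{LN}(t-s)\,\|u(s)\|_\infty^2\,ds .
\]
In this integral $R(LN)^{-2}\le t-s\le\tau$. Apply \eqref{weighted} and
\eqref{weak}.
\end{proof}

\section{The a priori bound}

\begin{prop}\label{apriori}
For every $A$ there are $J\ge1$ and $\tau>0$ such that every solution on an
interval $I$ with $|I|\le\tau$ and $\|u\|_{L^\infty H^1}\le A$ satisfies
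$\|u\|_{S(I)}^4\le J$.
\end{prop}

\begin{proof}
Let $J$ be a positive integer for which no $\tau$ works. We shall show that
$J\ls_A1$. After translating and shortening the intervals, we have solutions
$u_n$ on $[0,\tau_n]$ with
\[
 1\ge\tau_n\to0,\qquad\|u_n\|_{L^\infty H^1}\le A,\qquad
 \|u_n\|_{S([0,\tau_n])}^4=J .
\]
We pass to subsequences finitely many times without changing notation.

Split $[0,\tau_n]$ into $J$ intervals on which $u_n$ has $S$ norm $1$.
Lemma~\ref{bubble} gives triples $(N_n^j,t_n^j,x_n^j)$, $1\le j\le J$, with
\begin{equation}\label{conc}
 |P_{\le N_n^j}u_n(t,x_n^j)|\ge c\,(N_n^j)^{1/2}
 \quad\text{for }t_n^j<t<t_n^j+c\,(N_n^j)^{-2}.
\end{equation}
These $J$ time intervals are disjoint and lie in $[0,\tau_n]$. In particular
$N_n^j\to\infty$. We may assume that for each pair $j,k$ the sequence
\[
 \bigl|\log(N_n^j/N_n^k)\bigr|+(N_n^j)^2|t_n^j-t_n^k|+N_n^j\dist(x_n^j,x_n^k)
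\]
either is bounded or tends to infinity. Write $j\sim k$ in the first case. This
is an equivalence relation. We show that each class has $O_A(1)$ elements and
that there are $O_A(1)$ classes. In Steps 1--3 we fix $j$ and write
$(N_n,t_n,x_n)=(N_n^j,t_n^j,x_n^j)$.

\medskip\noindent
\emph{Step 1: the Euclidean limit.}
The functions
\[
 v_n(s,y)=N_n^{-1/2}u_n(t_n+N_n^{-2}s,\ x_n+N_n^{-1}y)
\]
are periodic in $y$ and solve the equation on $[a_n,b_n]\times\R^3$, where
$a_n=-N_n^2t_n$ and $b_n=N_n^2(\tau_n-t_n)$. We may assume that
$a_n\to a\in[-\infty,0]$ and $b_n\to b\in[c,\infty]$. Put $I_*=[a,b]\cap\R$.
Extend $v_n$ continuously so that it is constant in $s$ on each side of
$[a_n,b_n]$.

On every period cell, $\|\nabla v_n(s)\|_2+\|v_n(s)\|_6\ls A$, and the sides of
the cells tend to infinity. So on each fixed ball, $v_n$ is bounded in
$L^\infty H^1$ and, by the equation, $\partial_sv_n$ is bounded in
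$L^\infty H^{-1}$. By the Rellich and Arzel\`a--Ascoli theorems, we may assume
that $v_n\to v$ in $C_{\rm loc}(\R;L^5_{\rm loc}(\R^3))$. The $L^1$ norms of
$v_n(s)$ and $F(v_n(s))$ on unit balls are uniformly bounded. Hence
\begin{equation}\label{conv}
 v_n(s_n)\to v(s)\quad\text{and}\quad F(v_n(s_n))\to F(v(s))
 \quad\text{in }\mathcal S'(\R^3)\quad\text{whenever }s_n\to s .
\end{equation}
Testing Duhamel's formula for $v_n$ against a Schwartz function and using
dominated convergence, we see that $v$ satisfies Duhamel's formula on $I_*$.
Lower semicontinuity of norms and Fatou's lemma give
\[
 \sup_s\bigl(\|\nabla v(s)\|_2+\|v(s)\|_6\bigr)\ls A,\qquad
 \int_{I_*}\|v(s)\|_\infty^4\,ds\le J .
\]
By H\"older's inequality, $v\in L^{10}(I_*\times\R^3)$ and
$F(v)\in L^1(I_*;\dot H^1)$. It follows that $v\in C(I_*;\dot H^1)$ and that
\[
 \psi=\lim_{s\downarrow a}e^{-is\Delta}v(s)
\]
exists in $\dot H^1$, whether or not $a$ is finite. Theorem~E now gives a bound
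that does not depend on $J$:
\begin{equation}\label{L10}
 \|v\|_{L^{10}(I_*\times\R^3)}\ls_A1 .
\end{equation}

\medskip\noindent
\emph{Step 2: each class has $O_A(1)$ elements.}
For each $k\sim j$ we may assume that $N_n^k/N_n=\nu_k$ is constant, that
$N_n^2(t_n^k-t_n)\to s_k$, and that $N_n(x_n^k-x_n)\to y_k$ for suitable lifts
to $\R^3$. By \eqref{conc} and \eqref{conv},
\[
 |P_{\le\nu_k}v(s,y_k)|\ge c\,\nu_k^{1/2}
 \quad\text{for }s\in I_k:=(s_k,s_k+c\,\nu_k^{-2}).
\]
The $I_k$ are disjoint subintervals of $I_*$. Bernstein's inequality
$\|P_{\le\nu}f\|_\infty\ls\nu^{3/p}\|f\|_p$ gives
\begin{equation}\label{lower}
 \|v(s)\|_{10}^{10}\gs_A\nu_k^2\quad\text{and}\quad\|v(s)\|_6\gs_A1
 \qquad(s\in I_k).
\end{equation}
So each $k\sim j$ contributes $\gs_A1$ to $\iint|v|^{10}$. By \eqref{L10},
there are $O_A(1)$ such $k$.

\medskip\noindent
\emph{Step 3: each class is visible in the initial data.}
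By \eqref{lower}, conservation of energy and Sobolev's inequality,
\[
 1\ls_AE(v)\ls\|\nabla v(s)\|_2^2+\|\nabla v(s)\|_2^6\qquad(s\in I_*).
\]
Letting $s\downarrow a$ gives $\|\nabla\psi\|_2\gs_A1$. By Plancherel's theorem
and density, there is $\varphi^j\in C_c^\infty(\R^3\setminus\{0\})$ with
$\|\varphi^j\|_2=1$ such that the symbol $m(\xi)=|\xi|\varphi^j(\xi)$ satisfies
\[
 |(m(D)\psi)(0)|\gs_A1 .
\]
Let $z_n=N_n^{-1/2}\bigl(m(D/N_n)e^{it_n\Delta}u_n(0)\bigr)(x_n)$. Fix $R\ge1$
and put $\sigma_n=\max(a_n,-R)$. In the rescaled variables, Lemma~\ref{past}
with $(N,t)=(N_n,t_n)$ gives
\[
 \bigl|z_n-\bigl(m(D)e^{-i\sigma_n\Delta}v_n(\sigma_n)\bigr)(0)\bigr|
 \ls_{m,A,J}(\tau_n+R^{-1})^{1/2}.
\]
By \eqref{conv}, as $n\to\infty$ the second term on the left tends to
$(m(D)e^{-i\sigma\Delta}v(\sigma))(0)$, where $\sigma=\max(a,-R)$. As
$R\to\infty$, this tends to $(m(D)\psi)(0)$. Hence $z_n\to(m(D)\psi)(0)$.
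Writing $z_n$ as a Fourier series, we have shown that
\begin{equation}\label{coef}
 \lim_{n\to\infty}\Bigl|\sum_{\xi\in\Gamma}|\xi|\,\widehat{u_n(0)}(\xi)\,
   g_n^j(\xi)\Bigr|\gs_A1,
\end{equation}
with a constant independent of $J$, where
\[
 g_n^j(\xi)=(N_n^j)^{-3/2}\varphi^j(\xi/N_n^j)\,
   e^{i(x_n^j\cdot\xi-t_n^j|\xi|^2)} .
\]

\medskip\noindent
\emph{Step 4: there are $O_A(1)$ classes.}
By convergence of Riemann sums,
$\|g_n^j\|_{\ell^2(\Gamma)}^2\to\alpha_1\alpha_2\alpha_3$. We claim that, along
a subsequence, $\langle g_n^j,g_n^k\rangle\to0$ if $j\not\sim k$.

If $|\log(N_n^j/N_n^k)|\to\infty$, the supports are eventually disjoint.
Otherwise we may assume that $N_n^j/N_n^k$ is constant. Write $N=N_n^j$,
$t=t_n^j-t_n^k$ and $x=x_n^j-x_n^k$. Then, for a fixed
$\beta\in C_c^\infty(\R^3)$ and a fixed large $L$,
\[
 \langle g_n^j,g_n^k\rangle
 =N^{-3}\sum_{\xi\in\Gamma}\beta(\xi/N)e^{i(x\cdot\xi-t|\xi|^2)}
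 =|\T|\,N^{-3}\bigl(\beta(D/N)K_{LN}(t)\bigr)(x).
\]
Suppose that $N^2|t|\to\infty$. By \eqref{point}, the last expression is
$O\bigl((|t|+(N^2|t|)^{-1})^{3/2}\bigr)$, which tends to $0$ because
$|t|\le\tau_n$. Otherwise we may assume that $N^2t$ is bounded, and then
$N\dist(x,0)\to\infty$. The functions $\beta(\eta)e^{-iN^2t|\eta|^2}$ are now
bounded in $C^1$ and have a fixed compact support. One summation by parts shows
that the middle expression is $O(1/(N\dist(x,0)))$. This proves the claim.

Choose one $j$ from each class. The Gram matrix of the corresponding vectors
$g_n^j$ tends to $\alpha_1\alpha_2\alpha_3$ times the identity. So for large $n$
we have Bessel's inequality
\[
 \sum_j\Bigl|\sum_{\xi\in\Gamma}|\xi|\,\widehat{u_n(0)}(\xi)\,g_n^j(\xi)\Bigr|^2
 \le2\alpha_1\alpha_2\alpha_3\sum_{\xi\in\Gamma}|\xi|^2|\widehat{u_n(0)}(\xi)|^2
 \ls A^2 .
\]
By \eqref{coef}, there are $O_A(1)$ classes. Together with Step 2, this gives
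$J\ls_A1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:end}

\subsection*{Global existence}
By Lemma~\ref{local}, there is a unique maximal solution $u$ that belongs to
$W(I)$ for every compact subinterval $I$ of its lifespan. It conserves mass and
energy, so $\|u(t)\|_{H^1}\le A$ with $A$ depending only on a bound for
$\|\phi\|_{H^1}$. Proposition~\ref{apriori} and \eqref{F1} give
\begin{equation}\label{global}
 \|u\|_{S(I)}^4+\|F(u)\|_{L^1(I;H^1)}\ls_A1+|I|
\end{equation}
for every such $I$. If the lifespan had a finite endpoint, then \eqref{global}
and Duhamel's formula would show that $u(t)$ has a limit in $H^1$ there.
Lemma~\ref{local}(a) would then extend $u$. So $u$ is global.

\subsection*{The space $X^1$}
It remains to restate the result in terms of $X^1$. For a Hilbert space $H$, a
$U^p(H)$ atom is a right-continuous step function $\R\to H$ that vanishes near
$-\infty$ and whose finitely many successive values $f_r$ satisfy
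$\sum_r\|f_r\|_H^p\le1$. The space $U^p(H)$ consists of the series
$\sum_kc_kh_k$ with atoms $h_k$ and $\sum_k|c_k|<\infty$. Its norm is the
infimum of $\sum_k|c_k|$. The space $X^1(I)$ consists of those $u\in C(I;H^1)$
for which
\[
 \|u\|_{X^1(I)}=\sup_{\substack{I'\subset I\\|I'|\le1}}\
 \inf_{\tilde u=u\text{ on }I'}
 \Bigl(\sum_{\xi\in\Gamma}(1+|\xi|^2)
 \bigl\|e^{it|\xi|^2}\widehat{\tilde u(t)}(\xi)\bigr\|_{U^2(\C)}^2\Bigr)^{1/2}
\]
is finite, where $I'$ ranges over intervals. We use two standard embeddings,
neither of which involves any dispersive estimate; see \cite[Section~2]{HTT} or
\cite[Section~1.1]{KV16}. Let $I$ be compact with $|I|\le1$.
\begin{enumerate}
\item[(X1)] If $u$ and $\rho$ are as in Proposition~\ref{linear}, then
$\|u\|_{X^1(I)}\ls\rho$.
\item[(X2)] If $u\in X^1(I)$, then $e^{-it\Delta}u(t)$ is the restriction to $I$
of an element of $U^4(H^1)$. (This is the chain
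$X^1\hookrightarrow V^2_\Delta H^1\hookrightarrow U^4_\Delta H^1$.)
\end{enumerate}

By (X1) and \eqref{global}, $\|u\|_{X^1(\R)}\ls_A1$. If $u$ and $v$ are two of
the global solutions just constructed, both bounded by $A$ in $H^1$, then (X1),
\eqref{global} and Lemma~\ref{local}(b) give
\[
 \|u-v\|_{X^1([-T,T])}
 \ls\|u(0)-v(0)\|_{H^1}+\|F(u)-F(v)\|_{L^1([-T,T];H^1)}
 \ls_{A,T}\|u(0)-v(0)\|_{H^1}.
\]

Finally, let $h$ be a $U^4(H^1)$ atom with values $f_r$, and let $|I|\le1$. By
\eqref{strich},
\[
 \|e^{it\Delta}h(t)\|_{S(I)}^4\le\sum_r\|e^{it\Delta}f_r\|_{S(I)}^4
 \ls\sum_r\|f_r\|_{H^1}^4\le1 .
\]
Hence (X2) gives $X^1(I)\subset W(I)$ for every compact $I$. By
Lemma~\ref{local}(b), any solution of \eqref{nls} in $X^1$ coincides with $u$.
This completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for
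certain lattice subsets and applications to nonlinear evolution equations.~I},
Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{B99} J.~Bourgain, \emph{Global wellposedness of defocusing critical
nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc.
\textbf{12} (1999), 145--171.

\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$
decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{CW} M.~Chen and H.~Wang, \emph{Global well-posedness for the
energy-critical focusing NLS on $\mathbb T^3$}, arXiv:2611.07740.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao,
\emph{Global well-posedness and scattering for the energy-critical nonlinear
Schr\"odinger equation in $\mathbb R^3$}, Ann. of Math. \textbf{167} (2008),
767--865.

\bibitem{GLNY} Z.~Guo, J.~Li, K.~Nakanishi and L.~Yan, \emph{On the boundary
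Strichartz estimates for wave and Schr\"odinger equations}, arXiv:1805.01180.

\bibitem{HK} S.~Herr and B.~Kwak, \emph{Global well-posedness of the cubic
nonlinear Schr\"odinger equation on $\mathbb T^2$}, arXiv:2502.17073.

\bibitem{HTT} S.~Herr, D.~Tataru and N.~Tzvetkov, \emph{Global well-posedness
of the energy-critical nonlinear Schr\"odinger equation with small initial data
in $H^1(\mathbb T^3)$}, Duke Math. J. \textbf{159} (2011), 329--349.

\bibitem{IP} A.~D.~Ionescu and B.~Pausader, \emph{The energy-critical
defocusing NLS on $\mathbb T^3$}, Duke Math. J. \textbf{161} (2012),
1581--1612.

\bibitem{KV12} R.~Killip and M.~Vi\c san, \emph{Global well-posedness and
scattering for the defocusing quintic NLS in three dimensions}, Anal. PDE
\textbf{5} (2012), 855--885.

\bibitem{KV16} R.~Killip and M.~Vi\c san, \emph{Scale invariant Strichartz
estimates on tori and applications}, Math. Res. Lett. \textbf{23} (2016),
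445--472.

\bibitem{Kwak} B.~Kwak, \emph{Global well-posedness of the energy-critical
nonlinear Schr\"odinger equations on $\mathbb T^d$}, arXiv:2411.18163.

\bibitem{S14} N.~Strunk, \emph{Strichartz estimates for Schr\"odinger equations
on irrational tori in two and three dimensions}, J. Evol. Equ. \textbf{14}
(2014), 829--839.

\bibitem{S15} N.~Strunk, \emph{Global well-posedness of the energy-critical
defocusing NLS on rectangular tori in three dimensions}, Differential Integral
Equations \textbf{28} (2015), 1069--1084.

\end{thebibliography}

\end{document}
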